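\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SN}{\mathbb{S}^{N}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\sol}{\mathcal{Z}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\indic}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Fluctuations of the zero set of large random polynomial systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider $K\le N$ independent Gaussian polynomials of Kostlan--Shub--Smale type, not necessarily homogeneous, on the sphere $\SN$. Subag showed that the size of their common zero set, divided by its mean, has variance $O(N^{-1/2})$. We find the exact asymptotics of this variance, uniformly in $K$ and in the system. Its largest value is $(\frac32+o(1))K/N^2$. We also identify the limit laws and give a necessary and sufficient condition for a central limit theorem. For non-homogeneous systems with $K=N$, concentration holds for all systems of degree at most $\exp(e^{\alpha N})$ if and only if $\alpha<\frac12\log2$.
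\end{abstract}

\maketitle

\section{Introduction}

The mean number of real solutions of a random polynomial system was computed by Kostlan \cite{Kostlan} and by Shub and Smale \cite{ShubSmale}. Wschebor \cite{W05}, for equations of equal degree, and Subag \cite{Subag}, in much greater generality, proved that in high dimension the number of solutions is close to its mean. This paper determines the size and the law of the fluctuations, and shows how fast the degrees may grow before concentration is lost.

We use the model of \cite{Subag}. Let $N\geq2$, $1\le K\le N$, and let $\mathbf G_{k,p}\in(\R^{N+1})^{\otimes p}$ be independent standard Gaussian tensors. Given finitely many weights $w_{k,p}\ge0$, which may depend on $N$, set
\[
f_k(\bx)=\sum_{p\ge2}\sqrt{w_{k,p}}\;\mathbf G_{k,p}\cdot\bx^{\otimes p},\qquad
\xi_k(t)=\sum_{p\ge2}w_{k,p}t^p,\qquad k\le K.
\]
Then $\E f_k(\bx)f_k(\by)=\xi_k(\bx\cdot\by)$. Rescaling does not affect zeros, so we assume $\xi_k(1)=1$ and write $d_k=\xi_k'(1)\ge2$. The system is \emph{homogeneous} if $\xi_k(t)=t^{d_k}$ for every $k$. Let $\sol$ be the $(N-K)$-dimensional Hausdorff measure of $\{f_1=\dots=f_K=0\}\cap\SN$, which for $K=N$ is the number of zeros. By \cite[Theorem 1]{Subag},
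\begin{equation}\label{eq:mean}
\E\sol={\rm Vol}(\mathbb S^{N-K})\prod_{k\le K}\sqrt{d_k}.
\end{equation}
Put $W=\sol/\E\sol$ and $D=\max_k\deg\xi_k$. The main theorem of \cite{Subag} states that
\begin{equation}\label{eq:Subag}
\Var W\le(2+o(1))N^{-1/2},
\end{equation}
uniformly over systems which have $K<N$, or are homogeneous, or satisfy $\log D\le e^{\alpha N}$ for a fixed $\alpha<\frac12\log2$.

Call a system \emph{admissible} if $K<N$, or it is homogeneous, or $\log D\le N^{-7}2^{N/2}$. For large $N$ this includes all the systems just listed. Let $\mu$ be the uniform probability measure on $\SN$. For a function $h$ on $[-1,1]$ write
\[
\langle h\rangle=\iint h(\bx\cdot\by)\,d\mu(\bx)d\mu(\by),\qquad \Delta h=(1-r^2)h''-Nrh'.
\]
Thus $\langle\cdot\rangle$ is the average with density proportional to $(1-r^2)^{N/2-1}$, and $\Delta$ is the spherical Laplacian on zonal functions. Define
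\begin{equation}\label{eq:V}
V_N(\xi)=\frac12\Big\langle\Big(\xi+\frac{\Delta\xi}{N\xi'(1)}\Big)^2\Big\rangle,\qquad
\sigma^2=\sum_{k\le K}V_N(\xi_k).
\end{equation}
In the homogeneous case, with the convention $(-1)!!=1$,
\begin{equation}\label{eq:Vhom}
V_N(t^d)=\frac{N+2}{2N}\cdot\frac{(d-1)^2\,(2d-5)!!}{(N+1)(N+3)\cdots(N+2d-1)}.
\end{equation}
Throughout, $C$, $c$ and the constants implicit in $O(\cdot)$ and $\asymp$ are universal.

\begin{thm}[Variance]\label{thm:var}
For every admissible system,
\begin{equation}\label{eq:main}
\sigma^2\le\Var W\le(1+CN^{-1/2})\,\sigma^2.
\end{equation}
Consequently, uniformly in $K\le N$,
\begin{equation}\label{eq:sup}
\sup_{\text{admissible}}\Var W=\Big(\frac32+O(N^{-\frac12})\Big)\frac K{N^2},\qquad
\sup_{\text{homogeneous}}\Var W=\Big(\frac12+O(N^{-\frac12})\Big)\frac K{N^2}.
\end{equation}
\end{thm}

For instance, $N$ homogeneous equations of a fixed degree $d\geq2$ have
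\[
\Var W\sim\tfrac12(d-1)^2(2d-5)!!\,N^{1-d}.
\]
The error in \eqref{eq:main} is relative, so the theorem also gives the asymptotics when the degrees grow and $\sigma$ is extremely small.

Let $b_{N,1}\ge b_{N,2}\ge\cdots\geq0$ be the numbers $\langle\xi_k\rangle/(2\sigma)$ in decreasing order, followed by zeros. Let $\gamma_0,\gamma_1,\dots$ be independent standard Gaussian variables.

\begin{thm}[Limit laws]\label{thm:clt}
Consider a sequence of admissible systems with $N\to\infty$. If $b_{N,i}\to b_i$ for each $i$, then, in distribution,
\begin{equation}\label{eq:limit}
\frac{W-1}{\sigma}\longrightarrow\Big(1-2\sum_{i\ge1}b_i^2\Big)^{1/2}\gamma_0+\sum_{i\ge1}b_i(1-\gamma_i^2).
\end{equation}
In particular, $(W-1)/\sigma$ is asymptotically standard Gaussian if and only if $\max_k\langle\xi_k\rangle=o(\sigma)$.
\end{thm}

Since $V_N(\xi)\ge\frac12\langle\xi\rangle^2$, the central limit theorem holds whenever the equations are identically distributed and $K\to\infty$. This covers the number of real roots of a Kostlan system of any degree $d=d(N)\ge2$. For one quadric and $N-1$ cubics, on the other hand, $N(W-1)$ converges in distribution to $\sqrt2\gamma_0+\frac12(1-\gamma_1^2)$.

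An example in \cite{Subag} shows that the variance can diverge when $\log D=2^{N/2+o(N)}$. A large variance is compatible with $W\to1$ in probability, so one might hope for a law of large numbers without any assumption on the degrees. This is false.

\begin{thm}[Loss of concentration]\label{thm:fail}
Let $K=N$ and let $D_N$ be a sequence of integers.
\begin{enumerate}
\item[(a)] If $\liminf2^{-N/2}\log D_N>0$, there are systems with $D\le D_N$ for all large $N$ such that $W$ does not converge to $1$ in probability.
\item[(b)] If $2^{-N/2}\log D_N\to\infty$, there are such systems with $W\to0$ in probability.
\end{enumerate}
\end{thm}

Hence $W\to1$ in probability uniformly over $D\le\exp(e^{\alpha N})$ exactly when $\alpha<\frac12\log2$. The critical value of $\log D$ is located up to a factor $N^7$. We do not determine this polynomial correction.

For $K=N$ and a common degree $d\ge3$, the convergence $\Var W\to0$ is due to Wschebor \cite{W05}. Rates for fixed $d$ are reported in \cite{W08} and \cite[Chapter 12]{AW}.\footnote{As we recall them, these rates have order $N^{-1}\log N$ for $d=2$ and $N^{-2}\log N$ for $d=3$; we could not recheck the statements. Theorem \ref{thm:var} shows that the true asymptotics contain no logarithm.} The problem of finding the limiting distribution is raised in the survey \cite{Armentano}, and we know of no earlier limit law as $N\to\infty$. In the opposite regime, with $N$ fixed and $d\to\infty$, variance asymptotics and central limit theorems were obtained in \cite{AADL1,AADL2,AADL3,Letendre}. For algorithms in the high-dimensional real setting, see \cite{MS}.

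Theorems \ref{thm:var} and \ref{thm:clt} hold because $W-1$ is dominated by its second Wiener chaos. The Hermite expansion of the number of roots, and the use of the second chaos as a lower bound for the variance, appear in \cite{AADL1}. Rewriting this chaos by Green's formula is familiar from the study of nodal volumes, where it may cancel \cite{MPRW,ST}. Here we show that cancellation is impossible, and that the higher chaoses are negligible uniformly in the system. From \cite{Subag} we take the two-point Kac--Rice formula, the separate treatment of the last column of the Jacobian, and the estimate of its conditional variance near the diagonal. The example in Theorem \ref{thm:fail} is a lacunary series whose slope performs a random walk across scales. It is motivated by the behavior of level sets of Zygmund functions studied by Anderson and Pitt \cite{AP}.

Section \ref{sec:quad} analyzes the second chaos. Section \ref{sec:large} bounds the remainder by a one-dimensional integral and treats the strongly correlated pairs of points. Section \ref{sec:match} treats the other pairs and proves Theorems \ref{thm:var} and \ref{thm:clt}. Theorem \ref{thm:fail} is proved in Section \ref{sec:fail}.

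\section{The quadratic term}\label{sec:quad}

Let $M(\bx)$ be the $K\times N$ matrix with rows $M_k(\bx)=\nabla f_k(\bx)/\sqrt{d_k}$, where the spherical gradient is written in an orthonormal frame. The entries of $M(\bx)$ and of $\vec f(\bx)=(f_k(\bx))_{k\le K}$ are independent standard Gaussians. Set
\[
q(\bx)=\frac12\sum_{k\le K}\Big(\frac{|M_k(\bx)|^2}N-f_k(\bx)^2\Big),\qquad Q=\int q\,d\mu .
\]
Let $Y_{\ell,i}$ be a basis of spherical harmonics, orthonormal in $L^2(\mu)$, where $\ell$ is the degree. We can write $f_k=\sum_{\ell,i}\hat\xi_{k,\ell}^{1/2}\gamma_{k,\ell,i}Y_{\ell,i}$ with independent standard Gaussians $\gamma_{k,\ell,i}$ and $\hat\xi_{k,0}=\langle\xi_k\rangle$. Green's formula and $\E Q=0$ give
\begin{equation}\label{eq:Q}
Q=\frac12\sum_{k,\ell,i}\Big(\frac{\ell(\ell+N-1)}{Nd_k}-1\Big)\hat\xi_{k,\ell}\,(\gamma_{k,\ell,i}^2-1).
\end{equation}
Since $\xi_k(\bx\cdot\by)=\sum\hat\xi_{k,\ell}Y_{\ell,i}(\bx)Y_{\ell,i}(\by)$, Parseval's identity shows that $\E Q^2=\sigma^2$.

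Suppose that $\bx\cdot\by=r\in(-1,1)$. Choose frames at $\bx$ and $\by$ which share their first $N-1$ vectors and whose last vectors follow the geodesic from $\bx$ to $\by$. Define
\[
\rho_k=\frac{\xi_k'(r)}{d_k},\qquad
\beta_k=\frac{\sqrt{1-r^2}\,\xi_k'(r)}{\sqrt{d_k}},\qquad
\tau_k=\frac{r\xi_k'(r)-(1-r^2)\xi_k''(r)}{d_k}.
\]
Differentiating the covariance function, we find that $M_{kj}(\bx)$ and $M_{kj}(\by)$ have correlation $\rho_k$ if $j<N$ and $\tau_k$ if $j=N$. The value of $f_k$ at one point has correlation $\pm\beta_k$ with $M_{kN}$ at the other. Apart from $\xi_k(r)$, there are no other correlations. Therefore
\begin{equation}\label{eq:R2}
R_2(r):=\E q(\bx)q(\by)=\sum_{k\le K}\Big(\frac{\xi_k^2}2-\frac{\beta_k^2}N+\frac{(N-1)\rho_k^2+\tau_k^2}{2N^2}\Big)\ge-1,
\end{equation}
and the average of the $k$-th summand is $V_N(\xi_k)$.

Our errors will be measured in terms of
\[
s_k(r)=\xi_k(|r|)^2\le r^4,\qquad S(r)=\sum_{k\le K}s_k(r).
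\]
We also use the moments
\[
m_u=\langle|r|^u\rangle=\frac{\Gamma(\frac{u+1}2)\Gamma(\frac{N+1}2)}{\Gamma(\frac12)\Gamma(\frac{u+N+1}2)},\qquad
m_{2j}=\frac{(2j-1)!!}{(N+1)(N+3)\cdots(N+2j-1)}.
\]
The next three lemmas concern one polynomial, so we omit the index $k$.

\begin{lem}\label{lem:nocancel}
We have $\rho^4\le s$, $\beta^4\le16s$, and
\[
\langle s\rangle+N^{-2}\langle\tau^2\rangle\le CV_N(\xi).
\]
\end{lem}

\begin{proof}
By Cauchy--Schwarz, $\xi'(r)^2\le d\sum_pw_pp\,r^{2p-2}$. Since $p$ increases and $|r|^p$ decreases with $p$, Chebyshev's association inequality gives $\rho^2\le d^{-1}\sum w_pp|r|^p\le\xi(|r|)$. Since $p(1-r^2)|r|^{p-2}\le2p/(p-1)\le4$, we also get $\beta^2\le4\xi(|r|)$.

Let $\sum'$ denote summation over pairs $p,p'$ of equal parity. We have $m_{u-2}-m_u=Nm_u/(u-1)$, and $pp'/(p+p'-1)\le(p+p')/3$ because $p+p'\ge4$. Hence
\[
\langle(1-r^2)\xi'^2\rangle\le\frac N3{\sum}'w_pw_{p'}(p+p')m_{p+p'}
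\le\frac N3\cdot\frac{\sum'w_pw_{p'}(p+p')}{\sum'w_pw_{p'}}\,\langle\xi^2\rangle .
\]
The last step is again the association inequality, as $m_u$ is decreasing. Let $b$ be the larger of the total weights of the even and of the odd degrees. The ratio of sums is at most $2db/(b^2+(1-b)^2)\le5d/2$. Thus $\langle\beta^2\rangle\le\frac56N\langle\xi^2\rangle$, and integration by parts yields
\[
\Big\langle\xi\Big(\xi+\frac{\Delta\xi}{Nd}\Big)\Big\rangle=\langle\xi^2\rangle-\frac{\langle\beta^2\rangle}N\ge\frac16\langle\xi^2\rangle .
\]
By Cauchy--Schwarz, $\langle\xi^2\rangle\le72V_N(\xi)$. Finally, $\langle s\rangle\le2\langle\xi^2\rangle$, and \eqref{eq:R2} gives $\langle\tau^2\rangle/(2N^2)\le V_N(\xi)+\langle\beta^2\rangle/N$.
\end{proof}

The following comparison with $\xi(t)=t^2$ is the source of uniformity in the degrees.

\begin{lem}\label{lem:compare}
If $\Phi(x)=\sum_{j\ge1}\Phi_jx^j$ with all $\Phi_j\ge0$, then
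\[
\langle\Phi(s)\rangle\le\frac{\langle\Phi(r^4)\rangle}{m_4}\langle s\rangle .
\]
Moreover, $d^{-N/2}\le2^{-N/2}\langle s\rangle/m_4$.
\end{lem}

\begin{proof}
The integral representation of the digamma function gives
\[
-u\frac{d}{du}\log m_u=\int_0^\infty e^{-x}h(x/u)\,dx,\qquad h(t)=\frac{1-e^{-Nt}}{t}\cdot\frac{t}{2\sinh t}.
\]
The function $h$ decreases from $h(0+)=N/2$. So the left-hand side increases with $u$ and is at most $N/2$. It follows that $m_{ju}/m_u$ is non-increasing in $u$ for $j\ge1$, and that $u^{N/2}m_u$ is non-decreasing. Since $s=\sum w_pw_{p'}|r|^{p+p'}$, Jensen's inequality gives
\[
\langle s^j\rangle\le\sum w_pw_{p'}m_{j(p+p')}\le\frac{m_{4j}}{m_4}\langle s\rangle ,
\]
which proves the first claim. It also gives $s\ge|r|^{2d}$, so $\langle s\rangle\ge m_{2d}\ge(2/d)^{N/2}m_4$.
\end{proof}

\begin{lem}\label{lem:eval}
Formula \eqref{eq:Vhom} holds, and for every $\xi$,
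\[
V_N(\xi)=\frac{w_2^2}{2N^2}\Big(1+2\big(1-\tfrac2d\big)^2\Big)+O(N^{-5/2}).
\]
\end{lem}

\begin{proof}
Put $e_p(r)=\frac{p-1}N(1-r^2)r^{p-2}$. Then
\[
\xi+\frac{\Delta\xi}{Nd}=\sum_pw_p\Big[\Big(1-\frac pd\Big)r^p+\frac pd\,e_p\Big],\qquad
\langle e_p^2\rangle=\frac{(p-1)^2(N+2)}{N(2p-1)(2p-3)}\,m_{2p}\le m_{2p},
\]
where the second identity is a beta integral. This proves \eqref{eq:Vhom}. The terms with $p\ge3$ have total $L^2$ norm at most $\sum w_p(1+2p/d)\sqrt{m_6}\le3\sqrt{m_6}=O(N^{-3/2})$. With $u=2/d\in(0,1]$, the squared norm of the term $p=2$ is $w_2^2N^{-2}(3(1-u)^2+2u(1-u)+u^2)+O(N^{-3})$.
\end{proof}

\section{Second moment: strongly correlated pairs}\label{sec:large}

Let $\cW$ be the Hausdorff measure on the zero set divided by $\E\sol$, so that its total mass is $W$. Conditionally on $\vec f(\bx)=\vec f(\by)=0$, only the last columns of $M(\bx)$ and $M(\by)$ change their law. By Gaussian regression, $M_{kN}(\bx)$ and $M_{kN}(\by)$ then have variance $1-a_k$ and covariance $t_k$, where
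\begin{equation}\label{eq:at}
a_k=\frac{\beta_k^2}{1-\xi_k^2},\qquad t_k=\tau_k-a_k\xi_k .
\end{equation}
For $K<k\le N$ set $\xi_k=s_k=\rho_k=\beta_k=\tau_k=a_k=t_k=0$.

Let $M,M'$ be centered jointly Gaussian $N\times N$ matrices for which the pairs $(M_{kj},M'_{kj})$ are independent, with
\begin{equation}\label{eq:MM}
\big(\E M_{kj}^2,\ \E M_{kj}'^2,\ \E M_{kj}M'_{kj}\big)=
\begin{cases}(1,1,\rho_k),&j<N,\\ (1-a_k,1-a_k,t_k),&j=N.\end{cases}
\end{equation}
Let $g$ be the multiple of $|\det|$ which has mean one at a standard Gaussian $N\times N$ matrix. The two-point Kac--Rice formula \cite[Section 3]{Subag} says that on $\{|\bx\cdot\by|<1\}$ the measure $\E[\cW\otimes\cW]$ has density $R(\bx\cdot\by)$ with respect to $\mu\otimes\mu$, where
\begin{equation}\label{eq:KR}
R(r)=\E\big[g(M)g(M')\big]\prod_{k\le K}(1-\xi_k(r)^2)^{-1/2}.
\end{equation}
For $K<N$ we have used that averaging $|\det M|$ over the last $N-K$ rows gives a constant multiple of $\sqrt{\det BB^T}$, where $B$ consists of the first $K$ rows.

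\begin{lem}\label{lem:rem}
We have $\Var W=\sigma^2+\E(W-1-Q)^2$ and
\[
\E(W-1-Q)^2\le\big\langle(1+r)(R-1-R_2)\big\rangle+CN^22^{-N/2}\sigma^2 .
\]
\end{lem}

\begin{proof}
All moments below are finite, since $\sol$ is almost surely bounded by B\'ezout's theorem and Crofton's formula. Let $\E_\bx$ denote expectation conditioned on $\vec f(\bx)=0$ and biased by $\sqrt{\det M(\bx)M(\bx)^T}$. The weighted Kac--Rice formula \cite[Theorems 6.4 and 6.10]{AW} gives, for continuous $\psi$,
\[
\E\int\psi(\bx)q(\by)\,d\cW(\bx)=\int\psi(\bx)\,\E_\bx q(\by)\,d\mu(\bx).
\]
Under $\E_\bx$ the entries of $M(\bx)$ are uncorrelated, by sign symmetry of rows and columns. Each has second moment $N^{-1}\E\chi_N^3/\E\chi_N=1+1/N$, where $\chi_N$ is a chi variable with $N$ degrees of freedom. So $(\vec f(\bx),M(\bx))$ has the same second moments under $\E_\bx$ as under the signed measure $(1+q(\bx))d\P$. The conditional expectation of $q(\by)$ given this vector is a constant plus a quadratic form. Hence $\E_\bx q(\by)=R_2(\bx\cdot\by)$. In particular $\E WQ=\E Q^2$, which proves the first claim.

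Let $\mathcal U=\cW-(1+q)\mu$. Then
\[
(W-1-Q)^2\le\Big(\int d\mathcal U\Big)^2+\Big|\int\bx\,d\mathcal U(\bx)\Big|^2=\iint(1+\bx\cdot\by)\,d\mathcal U(\bx)d\mathcal U(\by).
\]
Antipodal pairs have weight zero in this integral, and the diagonal carries mass only if $K=N$. Its expectation is therefore $\langle(1+r)(R-1-R_2)\rangle+2\cdot\indic_{K=N}/\E\sol$. For $K=N$, \eqref{eq:mean} and Lemmas \ref{lem:nocancel} and \ref{lem:compare} give
\[
2/\E\sol\le\max_kd_k^{-N/2}\le CN^22^{-N/2}\sigma^2.\qedhere
\]
\end{proof}

Write $\|\cdot\|$ for the $L^2$ norm under the standard Gaussian measure. Since $(\E\chi_j)^2=j-\frac12+O(1/j)$,
\begin{equation}\label{eq:gnorm}
\|g\|^2=\prod_{j=1}^N\frac j{(\E\chi_j)^2}\le C\sqrt N .
\end{equation}

\begin{lem}\label{lem:large}
For every admissible system, $\langle(1+r)R\,\indic_{S>1/2}\rangle\le CN^{-1/2}\sigma^2$.
\end{lem}

\begin{proof}
Set $\eta=1/2$ if $K<N$ or the system is homogeneous, and $\eta=1/\log_2(2D)\le1/2$ otherwise. With $s_*=\max_ks_k$, we claim that
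\begin{equation}\label{eq:crude}
(1+r)R\le C\sqrt N(1-s_*)^{\eta-N/2}.
\end{equation}
Expanding the determinant gives $\E(\det M)^2=(N-1)!\sum_k(1-a_k)$. By Cauchy--Schwarz and \eqref{eq:gnorm},
\[
R\le C\sqrt N\Big(\frac1N\sum_{k\le N}(1-a_k)\Big)\prod_{k\le K}(1-s_k)^{-1/2}.
\]
This implies \eqref{eq:crude} if $K<N$. For $K=N$ it suffices to show that $(1+r)(1-a_k)\le4(1-s_k)^\eta$. If $r\le0$, this follows from $1+r\le1-s_k$. If $r\ge0$, then $1-\xi_k^2\le2d_k(1-r)$, so
\[
a_k\ge\tfrac12(1+r)\rho_k^2\ge r^{2\deg\xi_k}.
\]
In the homogeneous case this says $1-a_k\le1-s_k$. In general it gives $1-a_k\le\min\{1,2D(1-s_k)\}\le2(1-s_k)^\eta$. This proves \eqref{eq:crude}.

Let $\Phi(x)=x^3(1-x)^{\eta-N/2}$. If $S>1/2$ then $2Ns_*>1$, so $(1+r)R\le CN^{7/2}\sum_k\Phi(s_k)$. Splitting the following integral at $1/2$ and $1-1/N$, we get
\[
\langle\Phi(r^4)\rangle\le C\sqrt N\int_0^1r^{12}(1+r^2)^{-N/2}(1-r^2)^{\eta-1}dr\le C\big(N^{-6}+\sqrt N\,2^{-N/2}/\eta\big).
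\]
By admissibility the right-hand side is at most $CN^{-6}$. Since $1/m_4\le CN^2$, Lemmas \ref{lem:compare} and \ref{lem:nocancel} bound the quantity in question by $CN^{7/2+2-6}\sigma^2$.
\end{proof}

\section{Matching of moments: proofs of Theorems \ref{thm:var} and \ref{thm:clt}}\label{sec:match}

For the remaining pairs we expand the Kac--Rice density. The next lemma is proved at the end of the section.

\begin{lem}\label{lem:det}
For any $|\rho_k|\le1$, $a_k\in[0,1]$ and $|t_k|\le1-a_k$, the matrices \eqref{eq:MM} satisfy
\[
\E g(M)g(M')=1+\sum_{k\le N}\Big(\frac{(N-1)\rho_k^2+t_k^2}{2N^2}-\frac{a_k}N\Big)+O(\mathcal E),\qquad
\mathcal E=\frac1{\sqrt N}\sum_{k\le N}\Big(a_k^2+\rho_k^4+\frac{t_k^4}{N^2}\Big).
\]
\end{lem}

\subsection{Proof of Theorem \ref{thm:var}}
Suppose that $S(r)\le1/2$, and put
\[
U=S+N^{-2}\sum_k\tau_k^2\le1,\qquad H=R_2-\tfrac12\sum_k\xi_k^2 .
\]
By \eqref{eq:at} and Lemma \ref{lem:nocancel}, each of $a_k^2$, $\rho_k^4$, $|a_k-\beta_k^2|$ and $|t_k^2-\tau_k^2|$ is at most $Cs_k$. Also $t_k^4\le t_k^2$. So Lemma \ref{lem:det} gives $\E g(M)g(M')=1+H+O(N^{-1/2}U)$. Moreover, $|H|\le CN^{-1}(1+\sum_k\sqrt{s_k})\le CN^{-1/2}$. The product in \eqref{eq:KR} equals $1+\frac12\sum_k\xi_k^2+O(S^2)$. Multiplying the two expansions,
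\[
|R-1-R_2|\le C(S^2+N^{-1/2}U)\qquad\text{on }\{S\le1/2\}.
\]
By Lemmas \ref{lem:nocancel} and \ref{lem:compare}, $\langle U\rangle\le C\sigma^2$ and
\[
\langle S^2\rangle\le N\sum_k\langle s_k^2\rangle\le N\frac{m_8}{m_4}\langle S\rangle\le\frac CN\sigma^2 .
\]
On $\{S>1/2\}$ we use $R-1-R_2\le R$, which follows from \eqref{eq:R2}, together with Lemma \ref{lem:large}. Lemma \ref{lem:rem} now yields
\begin{equation}\label{eq:approx}
\E(W-1-Q)^2\le CN^{-1/2}\sigma^2,
\end{equation}
and hence \eqref{eq:main}.

The upper bounds in \eqref{eq:sup} follow from Lemma \ref{lem:eval}. For the lower bounds take all $\xi_k$ equal to $(1-N^{-1})t^2+N^{-1}t^{N^2}$, which is admissible for large $N$, or all equal to $t^2$.\qed

\subsection{Proof of Theorem \ref{thm:clt}}
By \eqref{eq:approx} it suffices to consider $Q/\sigma$. By \eqref{eq:Q}, this is a sum of independent terms $e(\gamma^2-1)$ with $2\sum e^2=1$. The coefficients with $\ell=0$ are the numbers $-b_{N,i}$. Every other coefficient is repeated at least $N+1$ times, so its absolute value is at most $N^{-1/2}$.

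Remove the terms corresponding to $b_{N,1},\dots,b_{N,I}$. The remaining coefficients are at most $\min(I,N)^{-1/2}$ in absolute value. The logarithm of the characteristic function of the remaining sum, at the point $z$, is therefore
\[
-\frac{z^2}2\Big(1-2\sum_{i\le I}b_{N,i}^2\Big)+O\big(|z|^3\min(I,N)^{-1/2}\big).
\]
Letting $N\to\infty$ and then $I\to\infty$ proves \eqref{eq:limit}. The limit has third moment $-8\sum b_i^3$, so it is Gaussian exactly when $b_1=0$. Every subsequence has a further subsequence along which all $b_{N,i}$ converge, and the last assertion follows.\qed

\subsection{Proof of Lemma \ref{lem:det}}
Expand $g=\sum_\alpha g_\alpha H_\alpha$ in orthonormal Hermite polynomials, indexed by $N\times N$ arrays $\alpha$ of non-negative integers. The coefficient $g_\alpha$ is invariant under permutations of rows and of columns, and vanishes unless all row and column sums are even. We consider only such $\alpha$. We have $g_0=1$. If $|\alpha|=2$, then $\alpha$ has a single nonzero entry, and $g_\alpha=1/(\sqrt2N)$ because $\E\chi_N^3/\E\chi_N=N+1$.

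Let $m(\alpha)$ be the sum of the last column and let $i(\alpha)=|\alpha|-m(\alpha)$. Put
\[
\pi_\alpha=\prod_k\Big(t_k^{\alpha_{kN}}\prod_{j<N}\rho_k^{\alpha_{kj}}\Big).
\]
We first show that
\begin{equation}\label{eq:high}
\sum_{|\alpha|\ge4}g_\alpha^2|\pi_\alpha|\le C\mathcal E .
\end{equation}
When the denominators are nonzero, define
\[
P_\alpha=\frac1{i(\alpha)}\sum_k\sum_{j<N}\alpha_{kj}\rho_k^4,\qquad T_\alpha=\frac1{m(\alpha)}\sum_k\alpha_{kN}t_k^4 .
\]
These numbers lie in $[0,1]$, and their averages over row permutations of $\alpha$ are $\bar P=\frac1N\sum\rho_k^4$ and $\bar T=\frac1N\sum t_k^4$. By the inequality of arithmetic and geometric means, $|\pi_\alpha|\le P_\alpha^{i(\alpha)/4}T_\alpha^{m(\alpha)/4}$. We split the sum \eqref{eq:high} into three classes, each invariant under row permutations.

If $i(\alpha)\ge4$, then $|\pi_\alpha|\le P_\alpha$. This class contributes at most $\|g\|^2\bar P$.

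If $i(\alpha)=2$ and $m(\alpha)\ge2$, then $|\pi_\alpha|\le NP_\alpha+T_\alpha/N$. Such an $\alpha$ has exactly two nonzero columns, one of them the last. By column symmetry, the sum of $g_\alpha^2$ over the class is at most $2\|g\|^2/N$. The class contributes at most $2\|g\|^2(\bar P+\bar T/N^2)$.

If $i(\alpha)=0$ and $m(\alpha)\ge4$, then $|\pi_\alpha|\le T_\alpha$. The conditional expectation of $g$ given the last column $u$ is $|u|/\E\chi_N$. So the sum of $g_\alpha^2$ over this class is $N/(\E\chi_N)^2-1-\frac1{2N}=O(N^{-2})$, and the class contributes $O(\bar T/N^2)$. Together with \eqref{eq:gnorm}, these bounds prove \eqref{eq:high}.

Next write $M=(A,u)$ and $M'=(A',u')$, separating the last columns. Let $n,n'$ be unit normals to the column spaces of $A,A'$. Then $g(M)=\sqrt{\pi/2}\,G\,|n\cdot u|$, where
\[
G=G(A)=\sum_{m(\alpha)=0}g_\alpha H_\alpha(A)
\]
is a multiple of $\sqrt{\det A^TA}$. Write $G'=G(A')$. By rotation invariance, $\pm n$ is uniform and independent of $G$. Given $A$ and $A'$, the variables $n\cdot u$ and $n'\cdot u'$ have variances $1-a$ and $1-a'$ and covariance $\zeta$, where
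\[
a=\sum a_kn_k^2,\qquad a'=\sum a_kn_k'^2,\qquad \zeta=\sum t_kn_kn_k' .
\]
Two standard Gaussians with correlation $x$ have mean absolute product $\frac2\pi\phi(x)$, where
\[
\phi(x)=\sqrt{1-x^2}+x\arcsin x=1+\frac{x^2}2+\frac{x^4}{24}+\cdots .
\]
Consequently, with $\lambda=\sqrt{(1-a)(1-a')}$,
\begin{equation}\label{eq:cond}
\E[g(M)g(M')\mid A,A']=GG'\lambda\,\phi(\zeta/\lambda)=GG'\Big(1-\frac{a+a'}2+\frac{\zeta^2}2+O(a^2+a'^2+\zeta^4)\Big).
\end{equation}
The last estimate is Taylor's formula if $a,a'\le1/2$, and is trivial otherwise. (For $\lambda=0$ the middle expression is understood as $0$.)

Apply the first identity in \eqref{eq:cond} with $(a_k,t_k)$ replaced by $(0,zt_k)$, where $|z|\le1$. By Mehler's formula, $\E[GG'\phi(z\zeta)]=\sum_\alpha g_\alpha^2\pi_\alpha z^{m(\alpha)}$. Comparing coefficients of $1,z^2,z^4$ and using \eqref{eq:high}, we obtain
\[
\E GG'=1+\frac{N-1}{2N^2}\sum_k\rho_k^2+O(\mathcal E),\qquad
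\E GG'\zeta^2=\frac1{N^2}\sum_kt_k^2+O(\mathcal E),\qquad
\E GG'\zeta^4=O(\mathcal E).
\]

It remains to treat $a$, the case of $a'$ being symmetric. Since $a^2\le\sum a_k^2n_k^2$ and $\E n_k^4\le3/N^2$,
\[
\E GG'a^2\le\frac{\sqrt3}N\|g\|^2\sum_ka_k^2\le C\mathcal E,\qquad
\|Ga\|^2\le\frac{\|g\|^2}N\sum_ka_k^2\le C\mathcal E .
\]
Also, $\pi_\alpha^2\le P_\alpha$ when $m(\alpha)=0$ and $\alpha\ne0$, so
\[
\big\|\E[G'\mid A]-1\big\|^2=\sum_{m(\alpha)=0,\ \alpha\ne0}g_\alpha^2\pi_\alpha^2\le\|g\|^2\bar P\le C\mathcal E .
\]
By Cauchy--Schwarz, $\E GG'a=\E Ga+O(\mathcal E)=\frac1N\sum a_k+O(\mathcal E)$. Taking expectations in \eqref{eq:cond} completes the proof.\qed

\section{Loss of concentration: proof of Theorem \ref{thm:fail}}\label{sec:fail}

We take $\xi_k(t)=t^2$ for $k<N$ and count the zeros of a lacunary series $f_N$ on
\[
\Gamma=\{f_1=\dots=f_{N-1}=0\}\cap\SN .
\]
Revealing the series term by term produces a positive martingale which approximates $W$. We will show that it cannot stay close to its mean without accumulating a large quadratic variation.

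Let $\kappa=e^{-N^2}$. For $\bx\in\Gamma$, let $\bc=\bc_\bx:\R\to\Gamma$ be a unit speed parametrization with $\bc(0)=\bx$. Integrals over $\Gamma$ are with respect to arc length. Define
\[
\cT_pu(\bx)=\sqrt p\int_\Gamma u(\by)(\bx\cdot\by)^p\,d\by .
\]
The geometric input, proved in the appendix, is the following.

\begin{lem}\label{lem:curve}
There is a deterministic sequence $o_N\to0$ such that the following hold with probability tending to one. The set $\Gamma$ is a smooth closed one-dimensional manifold of curvature at most $1/\kappa$. Its length satisfies $\big||\Gamma|/\E|\Gamma|-1\big|\le o_N$. For every even $p\ge\kappa^{-4}$, every $\bx\in\Gamma$ and every continuous even function $u$ on $\Gamma$,
\begin{equation}\label{eq:kernel}
\Big|\cT_pu(\bx)-2\int_\R u\big(\bc(s/\sqrt p)\big)e^{-s^2/2}ds\Big|\le o_N\sup|u| .
\end{equation}
\end{lem}

Call such a $\Gamma$ \emph{regular}. Until the final subsection we condition on a regular $\Gamma$ and take $N$ large. For $p$ as in the lemma, $\cT_p$ is positive semi-definite on $L^2(\Gamma)$. Its kernel is non-negative, so its norm is at most $\sup\cT_p1\le6$.

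\subsection{The construction}
Choose integers $L,T\ge2$ and $n\ge N^3$, and put $J=Tn$. Let $p_0$ be the least even integer above $J\kappa^{-4}$ and let $p_j=p_0L^j$. Let $h_0,h_1,\dots,h_J,h_*$ be independent homogeneous polynomials of our model, of degrees $2,p_1,\dots,p_J$ and $NJp_{J+1}$. Up to the irrelevant normalization, define
\[
f_N=\sqrt n\,h_0+\sum_{j=1}^Jp_j^{-1/2}h_j+p_{J+1}^{-1/2}h_* .
\]
For large $N$,
\begin{equation}\label{eq:degree}
\log D\le2Tn\log L .
\end{equation}

Realize the Gaussian coefficients of $h_j$, $1\le j\le J$, as the values at time one of independent Brownian motions, and let $h_j(\cdot\,;t)$ be the polynomial at time $t$. Set
\[
F_0=\sqrt n\,h_0,\qquad F_t=F_j+p_{j+1}^{-1/2}h_{j+1}(\cdot\,;t-j)\quad\text{for } j\le t\le j+1\le J .
\]
Let $\cF_t$ be generated by $\Gamma$ and $(F_s)_{s\le t}$, and let $v_t=\Var(f_N(\bx)-F_t(\bx))>0$. Write $F_t'$ for the derivative along $\Gamma$. From time $j$ to time $j+1$, the variables $F_j(\bx)$ and $F_j'(\bx)$ receive independent increments of variances $1/p_{j+1}$ and $1$.

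Let $\varphi_v$ be the centered Gaussian density of variance $v$, and let $\omega(b)=\E|b+\gamma_0|-|b|$. The function $\omega$ is positive, even and decreasing on $[0,\infty)$, with a Gaussian tail. Define
\[
X_t=\int_\Gamma\varphi_{v_t}(F_t),\qquad
Y_j=\int_\Gamma\varphi_{v_j}(F_j)\,|F_j'|,\qquad
A_j=\int_\Gamma\varphi_{v_j}(F_j)\,\omega(F_j').
\]
Then $X$ is a bounded positive continuous martingale, with quadratic variation denoted by $[X]$, and
\begin{equation}\label{eq:comp}
\E[Y_{j+1}\mid\cF_j]=Y_j+A_j .
\end{equation}
Let $\bar X$ and $\bar Y$ be the means of $X_J$ and $Y_J$ given $\Gamma$. By \eqref{eq:mean}, $|\Gamma|\asymp2^{N/2}$, so
\begin{equation}\label{eq:means}
\bar X\asymp\frac{2^{N/2}}{\sqrt n},\qquad
\bar Y=\bar X\sqrt{\frac{2(2n+J)}\pi}\asymp2^{N/2}\sqrt T,\qquad
\E Y_0=\bar Y\sqrt{\frac2{T+2}} .
\end{equation}
By the one-dimensional Rice formula applied to the last term of $f_N$,
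\[
0\le\E[\sol\mid\cF_J]-\sqrt{2NJ/\pi}\,X_J\le Y_J .
\]
We have $\bar Y=O(\sqrt J\,\bar X)$, and the mean of $W$ given $\Gamma$ is $|\Gamma|/\E|\Gamma|$. Hence, uniformly in the parameters and in regular $\Gamma$,
\begin{equation}\label{eq:WX}
\E\big|\E[W\mid\cF_J]-X_J/\bar X\big|\to0 .
\end{equation}

\begin{lem}\label{lem:qv}
For every $\delta>0$ there are $L$ and $C_\delta$, depending only on $\delta$, with the following property. For all large $N$, all $n,T$ and all regular $\Gamma$,
\[
\sum_{j<J}A_j\le C_\delta[X]_J+B,\qquad\text{where }B\ge0\text{ and }\E B\le\delta\bar Y .
\]
\end{lem}

\begin{proof}
Fix $j<J$ and $t\in[j,j+1/L]$. Put $p=p_{j+1}$ and $w=pv_t\in[1/2,2]$. The function $u_t=\varphi_w'(\sqrt pF_t)$ is even, because all the degrees are even. By It\^o's formula and $0\le\cT_p\le6$,
\[
\frac{d[X]_t}{dt}=\sqrt p\int_\Gamma u_t\,\cT_pu_t\ge\frac{\sqrt p}6\int_\Gamma(\cT_pu_t)^2 .
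\]
The integrand $I_j=\varphi_{v_j}(F_j)\omega(F_j')$ of $A_j$ is at most $\sqrt p$. So for every $\theta>0$,
\begin{equation}\label{eq:split}
A_j\le\frac6{\theta^2}\frac{d[X]_t}{dt}+\int_\Gamma I_j\,\indic\{|\cT_pu_t|<\theta\}.
\end{equation}
Fix $\bx\in\Gamma$ and let $\tilde\P$ be the probability measure biased by $I_j(\bx)$. It suffices to find $\theta$ and $L$, depending only on $\delta$, such that
\begin{equation}\label{eq:small}
\tilde\P\big(|\cT_pu_t(\bx)|<\theta\big)\le\delta .
\end{equation}
Indeed, we may then average \eqref{eq:split} over $t\in[j,j+1/L]$ and sum over $j$. Since $\sum_j\E A_j\le\bar Y$ by \eqref{eq:comp}, the lemma follows with $C_\delta=6L/\theta^2$.

Let $z=\sqrt pF_j(\bx)$ and $b=F_j'(\bx)$. Under $\tilde\P$ these variables are independent, $z$ is centered Gaussian with variance in $[1/2,2]$, and $\tilde\E b^2\le\int x^2\omega(x)dx/\int\omega(x)dx$. Define $e(s)$ by
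\[
\sqrt p\,F_t\big(\bc(s/\sqrt p)\big)=z+bs+e(s).
\]
A field $h$ with covariance $(\bx\cdot\by)^d$ satisfies $\Var\big((h\circ\bc)''\big)=3d(d-1)+d|\bc''|^2$. Hence
\[
\Var\big((F_j\circ\bc)''\big)\le C(J\kappa^{-2}+p_j)\le Cp/L .
\]
Also, $\sqrt p(F_t-F_j)$ has variance at most $1/L$ at each point. Taylor's formula gives $\E e(s)^2\le C(1+s^4)/L$.

The same bound holds under $\tilde\P$. To see this, write $e(s)$ as a linear combination of $z$ and $b$ plus an independent Gaussian. After biasing, the three terms remain independent and centered. Their second moments do not increase, because the bias is a product of decreasing functions of $|z|$ and $|b|$.

Since $\varphi_w'$ and $\varphi_w''$ are uniformly bounded, \eqref{eq:kernel} now gives
\[
\tilde\E\big|\cT_pu_t(\bx)-2\sqrt{2\pi}\,\varphi'_{w+b^2}(z)\big|\le C(L^{-1/2}+o_N).
\]
The function $\varphi'_{w+b^2}(z)$ is continuous and vanishes only at $z=0$. By the bounds on the laws of $z$ and $b$, there is $\theta=\theta(\delta)$ such that $2\sqrt{2\pi}|\varphi'_{w+b^2}(z)|\ge2\theta$ with $\tilde\P$-probability at least $1-\delta/2$. Choosing $L$ and then $N$ large, we obtain \eqref{eq:small} from Markov's inequality.
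\end{proof}

\subsection{Proof of Theorem \ref{thm:fail}}
Fix $\epsilon\in(0,1)$. Take $\delta=\epsilon^5$, the corresponding $L$ from Lemma \ref{lem:qv}, and
\[
T=\lceil2\epsilon^{-8}\rceil,\qquad n=\Big\lfloor\frac{\log D_N}{2T\log L}\Big\rfloor .
\]
For large $N$ we have $n\ge N^3$, and $D\le D_N$ by \eqref{eq:degree}. By \eqref{eq:means}, $\E Y_0\le\epsilon^4\bar Y$. Let
\[
\pi_N=\P\big(C_\delta[X]_J>\epsilon^4\bar Y\big).
\]
By Lemma \ref{lem:qv}, $\P(\sum_{j<J}A_j>2\epsilon^4\bar Y)\le\epsilon+\pi_N$. Stop $Y$ at the first $j<J$ with $\sum_{i\le j}A_i>2\epsilon^4\bar Y$, or at $J$ if there is none. By \eqref{eq:comp} the stopped value has mean at most $3\epsilon^4\bar Y$. Therefore
\[
\P(Y_J>\epsilon^3\bar Y)\le4\epsilon+\pi_N .
\]
With $y=\epsilon^2\bar Y/\bar X=\epsilon^2\E|F_J'(\bx)|$, we have
\[
X_J\le Y_J/y+\int_\Gamma\varphi_{v_J}(F_J)\indic\{|F_J'|<y\},
\]
and the last integral has mean at most $\epsilon^2\bar X$. We conclude that
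\begin{equation}\label{eq:final}
\P(X_J>2\epsilon\bar X)\le5\epsilon+\pi_N .
\end{equation}
From now on we average over regular $\Gamma$, also in the definition of $\pi_N$. This preserves \eqref{eq:WX} and \eqref{eq:final}.

To prove (b), stop $X$ when it reaches the level $\sqrt x$. This happens with probability at most $\bar X/\sqrt x$, and the stopped quadratic variation has mean at most $\sqrt x\,\bar X$. Thus, given $\Gamma$, $\P([X]_J>x)\le2\bar X/\sqrt x$ for all $x>0$. By \eqref{eq:means} and the hypothesis, $\bar X^2/\bar Y\le C2^{N/2}/n\to0$. So $\pi_N\to0$. Jensen's inequality, \eqref{eq:WX} and \eqref{eq:final} give
\[
\limsup_{N\to\infty}\E\min(W,1)\le\limsup_{N\to\infty}\E\min(X_J/\bar X,1)\le7\epsilon .
\]
Letting $\epsilon$ tend to zero sufficiently slowly with $N$ proves (b).

To prove (a), take $\epsilon=1/10$. Now $\bar X^2/\bar Y$ is bounded. Suppose that $W\to1$ in probability. Since $W\ge0$ and $\E W=1$, the convergence holds in $L^1$. By \eqref{eq:WX}, $X_J/\bar X\to1$ in $L^1$ as well. Doob's inequality gives $\sup_t|X_t/\bar X-1|\to0$ in probability. As $X$ is a continuous martingale, $[X]_J/\bar X^2\to0$ in probability, and so $\pi_N\to0$. Then \eqref{eq:final} says that $\P(X_J>\bar X/5)\le\frac12+o(1)$, a contradiction.\qed

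\section*{Appendix: proof of Lemma \ref{lem:curve}}

The statement about the length follows from Theorem \ref{thm:var} with $K=N-1$.

Write $f=(f_1,\dots,f_{N-1})$, where $f_k(\bx)=\bx^T\mathbf G_{k,2}\bx$. With probability tending to one, all these matrices have operator norm at most $3\sqrt N$, and we work on this event. Let $\varsigma(\bx)$ be the least singular value of the $(N-1)\times N$ spherical Jacobian of $f$. Both $f$ and $\varsigma$ are $CN$-Lipschitz on $\SN$. Put $\eta=\sqrt\kappa$.

If $\varsigma\le\eta$ somewhere on $\Gamma$, then $\{|f|\le2\eta,\ \varsigma\le2\eta\}$ contains a cap of $\mu$-measure at least $(c\eta/N)^N$. At a fixed point, $\varsigma\le2\eta$ forces some row of the Jacobian to lie within $2\eta\sqrt N$ of the span of the others, which has codimension two. The Jacobian is independent of $f(\bx)$, so the expected measure of this set is at most $(C\eta)^{N-1}\cdot CN^2\eta^2$. By Markov's inequality, $\varsigma>\eta$ on all of $\Gamma$ outside an event of probability at most $(CN)^{N+2}\eta\to0$. In particular, $\Gamma$ is smooth.

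For $\bx,\by\in\Gamma$ and $h=\by-\bx$, the Euclidean differential $df_\bx$ satisfies $df_\bx h=-f(h)$ and $df_\bx\bx=0$. Also $\bx\cdot h=-|h|^2/2$. Hence, for large $N$,
\[
{\rm dist}(h,T_\bx\Gamma)\le\Big(\frac{3N}\eta+\frac12\Big)|h|^2\le\frac{|h|^2}{4\kappa}.
\]
By \cite[Theorem 4.18]{Federer}, this inequality means that $\Gamma$ has reach at least $2\kappa$. By \cite[Propositions 6.1 and 6.3]{NSW}, such a manifold has curvature at most $1/(2\kappa)$, and any two of its points at Euclidean distance $x\le\kappa$ are joined by an arc of length at most $2x$. It follows that $\bc_\bx$ is injective on $[-\kappa,\kappa]$, that
\[
|s|\Big(1-\frac{s^2}{6\kappa^2}\Big)\le|\bc_\bx(s)-\bx|\le|s|\qquad\text{for }|s|\le\kappa,
\]
and that every $\by\in\Gamma$ outside the two arcs $\pm\bc_\bx([-\kappa,\kappa])$ has $|\bx\cdot\by|\le1-\kappa^2/8$.

For $p\ge\kappa^{-4}$, the points outside these arcs contribute at most $|\Gamma|\sqrt p\,e^{-\sqrt p/8}\sup|u|=o(1)\sup|u|$ to $\cT_pu(\bx)$. The two arcs contribute equally, since $p$ and $u$ are even. For $|s|\le\kappa\sqrt p$, the function
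\[
\big(\bx\cdot\bc_\bx(s/\sqrt p)\big)^p=\big(1-\tfrac12|\bc_\bx(s/\sqrt p)-\bx|^2\big)^p
\]
is at most $e^{-s^2/4}$. It converges to $e^{-s^2/2}$ on bounded intervals, uniformly in $p$, $\bx$ and $\Gamma$. This proves \eqref{eq:kernel}.\qed

\end{document}
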